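\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof of Kato's Criterion for\\ Stochastic Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stochastic Kato Criterion of Goodair and Crisan, which characterises the convergence of Navier-Stokes flows with no-slip boundary condition and noise of size $\nu^{\frac12}$ to the strong solution of the Euler equation. The usual construction of a boundary corrector is replaced by a change of variables. We pull the Euler flow back by a map of the domain whose normal derivative vanishes at the boundary, and the resulting field is automatically divergence-free and zero on the boundary. No vector potential, weighted estimate or Hardy inequality is needed. The argument is the same in two and three dimensions, uses only $C^1$ regularity of the Euler flow, and requires fewer assumptions on the noise.
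\end{abstract}

\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A viscous fluid adheres to a wall whilst an ideal fluid slides along it. The layer in which this mismatch is resolved has been studied since Prandtl, and we refer to \cite{MM} for a survey. Kato \cite{Kato} proved that weak solutions $u^\nu$ of the Navier-Stokes equation converge in the energy norm to a strong solution $\bar u$ of the Euler equation precisely when
$$\nu\int_0^T\norm{\nabla u^\nu_s}^2_{L^2(\Gamma_{c\nu})}\,ds\longrightarrow 0\qquad\text{as }\nu\to0,$$
where $\Gamma_{c\nu}$ is the set of points within distance $c\nu$ of the boundary. Variants of this condition can be found in \cite{CKV,Kel07,Kel23,TW,Wang}.

For two dimensional flows with additive noise, criteria of this kind were obtained by Luongo \cite{Luongo} and by Wang and Zhao \cite{WZ}. Goodair and Crisan \cite{GC} treated two and three dimensions for the equation
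$$du_t+\big((u_t\cdot\nabla)u_t-\nu\Delta u_t\big)\,dt+\nu^{\frac12}\mathcal{G}(u_t)\,d\mathcal{W}_t+d\nabla\rho_t=0,$$
read in the It\^o or the Stratonovich sense, where the noise may be additive, multiplicative or of transport type. Our purpose is to give a simpler proof of their main result, \cite[Theorem 2.2]{GC}.

The difficulty is that $\bar u$ does not vanish on the boundary, so it is not an admissible test function. It has to be altered in a thin strip without losing incompressibility. Kato constructs a skew-symmetric tensor which vanishes on the boundary and has divergence $\bar u$ there, cuts it off, and takes the divergence. Weighted bounds on this corrector are then combined with Hardy's inequality. The proof in \cite{GC} imports the outcome as a lemma. Later work either cuts off a vector potential vanishing on the boundary, as in \cite{SW} (see \cite{Kel21} for the existence of such potentials), or writes a corrector in boundary coordinates from the trace of $\bar u$ and its tangential derivatives, as in \cite{CKV,Goodair,WZ}. Several of these constructions are compared in \cite{Kel23}.

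Our first simplification is to use as the test function
\begin{equation}\label{intro}
\phi=\adj(D\Phi)\,(\bar u\circ\Phi),
\end{equation}
where $\adj$ is the adjugate matrix and $\Phi$ moves the points of a strip of width $\delta$ towards the boundary along the normals. For example, in the half plane $\{y>0\}$ one takes $\Phi(x,y)=(x,\theta(y))$ with $\theta(0)=\theta'(0)=0$ and $\theta(y)=y$ for $y\ge\delta$, so that
$$\phi(x,y)=\big(\theta'(y)\,\bar u^1(x,\theta(y)),\ \bar u^2(x,\theta(y))\big).$$
This field is visibly divergence-free, zero on the boundary, and equal to $\bar u$ outside the strip. Formula (\ref{intro}) has the same properties in every smooth bounded domain. There is no equation to solve and no derivative of $\bar u$ is lost. The only estimate that we need is one pointwise bound, which comes from the chain rule.

The second simplification concerns the viscous term and the It\^o-Stratonovich corrector. In \cite{GC} each is split, and the part meeting the corrector is localised to the strip. We treat them together, bound them by $C(\nu/\delta)^{\frac12}$ using only the energy inequality, and let $\delta/\nu$ grow. Kato's condition is then used once, for the nonlinear term, and no locality of the noise is required. Under the locality used in \cite{GC}, a few more lines show that it is enough to know the condition for a single strip $\Gamma_{c\nu}$.

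The overall plan, to test against a modified Euler flow and apply Gr\"onwall's inequality, remains Kato's. Layers wider than $\nu$ were used by Temam and Wang \cite{TW,Wang}, and control of the nonlinear term by the kinetic energy in the strip is due to Kelliher \cite{Kel07}. The operation (\ref{intro}) is the classical Piola transform, a standard tool for fluids in moving domains \cite{IW,MR}. There $\Phi$ is a diffeomorphism, and the transform preserves boundary conditions. We are not aware of an earlier use of a degenerate $\Phi$ to turn the slip condition into the no-slip condition in the inviscid limit.

The paper is arranged in three sections:
\begin{itemize}
\item Section \ref{sec prelim} fixes the notation, the assumptions on the noise and the notion of solution.
\item Section \ref{sec limit} states the criterion and proves it. The test function is constructed in Subsection \ref{sub pull} and applied in Subsection \ref{sub remaining}.
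\item Section \ref{sec appendix} is an appendix with the proofs of two standard facts: the Poincar\'e inequality in a strip, and the use of time-dependent test functions.
\end{itemize}
No result of \cite{GC} is used in the proof. Statement numbers in \cite{GC} refer to the version of May 2023.

\section{Preliminaries}\label{sec prelim}

\subsection{Elementary Notation}

Let $\dom\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain. We write $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\dom)$, and $\norm{\cdot}_\Gamma$ for the $L^2$ norm over a subset $\Gamma$. We also set $\inner{f}{g}_1:=\inner{\nabla f}{\nabla g}$, $\norm{f}_1:=\norm{\nabla f}$ and $\mathcal{L}_fg:=(f\cdot\nabla)g$.

Let $d$ be the distance to $\partial\dom$, $\Gamma_\delta:=\{x\in\dom:d(x)<\delta\}$, and $n$ the inward unit normal. There is a $\delta_0\in(0,1]$ such that
\begin{equation}\label{tube}
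(y,r)\longmapsto y+rn(y)
\end{equation}
is a diffeomorphism from $\partial\dom\times[0,\delta_0]$ onto $\overline{\Gamma_{\delta_0}}$, and at the image point $d=r$ and $\nabla d=n(y)$; see \cite[Section 14.6]{GT}. We extend $n$ to this set as $\nabla d$. The Jacobian of (\ref{tube}) is bounded above and away from zero, so $\Gamma_\delta$ has measure at most $C\delta$ for $\delta\le\delta_0$.

\subsection{Functional Framework}

The spaces $L^2_\sigma$ and $W^{1,2}_\sigma$ are the closures in $L^2$ and $W^{1,2}$ of the smooth, compactly supported, divergence-free fields, and $\mathcal{P}$ is the orthogonal projection of $L^2$ onto $L^2_\sigma$. We use the following classical facts, see \cite[Chapter I]{Temam}.
\begin{itemize}
\item $W^{1,2}_\sigma$ consists of the divergence-free fields in $W^{1,2}$ with zero trace, and on this space $\norm{\cdot}_1$ is equivalent to the $W^{1,2}$ norm.
\item $L^2_\sigma$ is orthogonal to gradients, and its $C^1(\bar\dom)$ elements are divergence-free and tangent to $\partial\dom$.
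\item The eigenfunctions $(a_k)$ of the Stokes operator $A=-\mathcal{P}\Delta$ are an orthonormal basis of $L^2_\sigma$ and an orthogonal basis of $(W^{1,2}_\sigma,\inner{\cdot}{\cdot}_1)$.
\end{itemize}

We fix a deterministic $u_0$ and a solution $\bar u\in C^1([0,T]\times\bar\dom;\R^N)$ of the Euler equation
\begin{equation}\label{euler}
\partial_t\bar u=-\mathcal{P}\mathcal{L}_{\bar u}\bar u,\qquad \bar u_t\in L^2_\sigma,\qquad \bar u_0=u_0.
\end{equation}
This includes the setting of \cite{GC}, where $u_0\in W^{m,2}\cap L^2_\sigma$ with $m>1+\frac N2$ and $\bar u$ is the local solution of \cite{BB}. For every $f\in L^2_\sigma$,
\begin{equation}\label{cancel}
\inner{\bar u_t}{\mathcal{L}_f\bar u_t}=\tfrac12\inner{f}{\nabla\abs{\bar u_t}^2}=0.
\end{equation}
Taking $f=\bar u_t$ shows that $\norm{\bar u_t}=\norm{u_0}$ for all $t\in[0,T]$.

\subsection{Assumptions on the Noise}\label{sub noise}

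For $0<\nu<1$ the equation, projected and in It\^o form, is
\begin{equation}\label{sns}
du_t=\Big(-\mathcal{P}\mathcal{L}_{u_t}u_t-\nu Au_t+\frac\nu2\sum_{i=1}^\infty\mathcal{P}\mathcal{Q}_i^2u_t\Big)dt-\nu^{\frac12}\sum_{i=1}^\infty\mathcal{P}\mathcal{G}_iu_t\,dW^i_t,
\end{equation}
where the $W^i$ are independent Brownian motions. The maps $\mathcal{G}_i:W^{1,2}_\sigma\to L^2$ are measurable and may be nonlinear. The operator $\mathcal{Q}_i$ is $0$ for It\^o noise, and is $\mathcal{P}\mathcal{G}_i$ or $\mathcal{G}_i$ for Stratonovich noise. It is assumed to be linear, with an adjoint $\mathcal{Q}_i^*$ defined on $W^{1,2}$. We suppose that there are an exponent $p$ and a summable sequence $(c_i)$ such that, for $f\in W^{1,2}_\sigma$ and $g\in L^2_\sigma\cap W^{1,2}$,
\begin{align}
\norm{\mathcal{G}_if}^2&\le c_i\big(1+\norm{f}_1^2\big),\label{A1}\\
\inner{\mathcal{G}_if}{g}^2&\le c_i\big(1+\norm{f}^2+\norm{g}^p\big)\norm{g}_{W^{1,2}}^2,\label{A2}\\
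\norm{\mathcal{Q}_i^*g}^2&\le c_i\norm{g}^2_{W^{1,2}}.\label{A3}
\end{align}
These are three of the conditions in \cite[Subsection 1.3]{GC}. As $\norm{\mathcal{Q}_if}\le\norm{\mathcal{G}_if}$, the two second order terms of (\ref{sns}) combine into a single form
\begin{equation}\label{b}
b(f,g):=\inner{f}{g}_1-\frac12\sum_{i=1}^\infty\inner{\mathcal{Q}_if}{\mathcal{Q}_i^*g},\qquad\abs{b(f,g)}\le C\big(1+\norm{f}_1\big)\norm{g}_{W^{1,2}}.
\end{equation}

One further condition is used only for the last sentence of Theorem \ref{main}. We call the noise \emph{local} if $\mathcal{Q}_i^*=\mathcal{A}_i+\hat{\mathcal{A}}_i$, where $\mathcal{A}_i$ does not enlarge supports, and for $f,g$ as above and $0<\delta\le\delta_0$,
\begin{equation}\label{local}
\norm{\hat{\mathcal{A}}_ig}^2\le c_i\norm{g}^2,\qquad\norm{\mathcal{Q}_if}^2_{\Gamma_\delta}\le c_i\big(1+\norm{f}^2+\norm{\nabla f}_{\Gamma_\delta}^2\big).
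\end{equation}
The decomposition and the first bound are standing assumptions in \cite{GC}. That paper also imposes (\ref{A1}) on subdomains, and applies it to $\mathcal{Q}_i$ on a strip when estimating its term $J_5$; this is our second bound. It\^o noise is local, and so is Stochastic Advection by Lie Transport, for which $\mathcal{Q}_i$ is a first order differential operator.

From now on $C$ denotes a constant that may depend on $\dom$, $T$, $\bar u$, $p$ and $\sum_ic_i$, but never on $\nu$ or on the width of a strip.

\subsection{Notion of Solution}

\begin{definition}\label{def weak}
A martingale weak solution of (\ref{sns}) consists of a filtered probability space, independent Brownian motions $(W^i)$ on it, and a process $u$ which is progressively measurable in $W^{1,2}_\sigma$ and has paths in $C_w([0,T];L^2_\sigma)\cap L^\infty([0,T];L^2_\sigma)\cap L^2([0,T];W^{1,2}_\sigma)$, such that for every $\psi\in W^{1,2}_\sigma$, almost surely for all $t\in[0,T]$,
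\begin{equation}\label{weak}
\inner{u_t}{\psi}=\inner{u_0}{\psi}-\int_0^t\big(\inner{\mathcal{L}_{u_s}u_s}{\psi}+\nu b(u_s,\psi)\big)ds-\nu^{\frac12}\sum_{i=1}^\infty\int_0^t\inner{\mathcal{G}_iu_s}{\psi}\,dW^i_s.
\end{equation}
Here $C_w$ denotes continuity in the weak topology.
\end{definition}

\section{The Zero Viscosity Limit}\label{sec limit}

\subsection{The Class of Solutions}

Like Kato's theorem, the stochastic criterion is a statement about weak solutions obeying energy inequalities. We take a sequence of viscosities $\nu\to0$ and, for each, a martingale weak solution $u=u^\nu$ with
\begin{align}
\E\sup_{t\in[0,T]}\norm{u_t}^2&\le\norm{u_0}^2+\varepsilon_\nu,\label{E1}\\
\E\Big(\norm{u_T}^2+\nu\int_0^T\norm{u_s}_1^2\,ds\Big)&\le\norm{u_0}^2+\varepsilon_\nu,\label{E2}
\end{align}
where $0\le\varepsilon_\nu\to0$. Discarding finitely many terms, we assume $\varepsilon_\nu\le1$. By passing to a product space we regard all the solutions as defined on one probability space $\Omega$, each with its own Brownian motions.

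The solutions in \cite[Theorem 2.2]{GC} are selected by the requirement that they satisfy these energy inequalities (Subsection 2.1 there), so they belong to this class. Their existence is a separate result of that paper, which we neither use nor reprove.

\subsection{The Main Result}

All limits below are taken as $\nu\to0$.

\begin{theorem}\label{main}
Assume (\ref{A1})--(\ref{A3}), and let the solutions satisfy (\ref{E1}) and (\ref{E2}). Then these four statements are equivalent:
\begin{enumerate}
\item\label{i1} $\E\sup_{t\in[0,T]}\norm{u_t-\bar u_t}^2\to0$;
\item\label{i2} $\E\inner{u_t-\bar u_t}{\psi}\to0$ for every $t\in[0,T]$ and $\psi\in L^2(\Omega\times\dom;\R^N)$;
\item\label{i3} $\nu\E\int_0^T\norm{u_s}_1^2\,ds\to0$;
\item\label{i4} $K_\nu(c):=\nu\E\int_0^T\norm{\nabla u_s}^2_{\Gamma_{c\nu}}ds\to0$ for every $c>0$.
\end{enumerate}
If the noise is local, they are also equivalent to:
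\begin{enumerate}\setcounter{enumi}{4}
\item\label{i5} $K_\nu(c)\to0$ for some $c>0$.
\end{enumerate}
\end{theorem}

The implications \ref{i1} $\Rightarrow$ \ref{i2} and \ref{i3} $\Rightarrow$ \ref{i4} $\Rightarrow$ \ref{i5} are immediate. For \ref{i2} $\Rightarrow$ \ref{i3}, insert $\norm{u_T}^2\ge\norm{u_0}^2+2\inner{u_T-\bar u_T}{\bar u_T}$ into (\ref{E2}) to obtain
$$\nu\E\int_0^T\norm{u_s}_1^2\,ds\le\varepsilon_\nu-2\E\inner{u_T-\bar u_T}{\bar u_T}\longrightarrow0.$$
It remains to prove \ref{i4} $\Rightarrow$ \ref{i1} and, for local noise, \ref{i5} $\Rightarrow$ \ref{i1}.

\subsection{The Pulled Back Euler Flow}\label{sub pull}

Fix once and for all a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[\frac12,\infty)$. For $0<\delta\le\delta_0$ define
$$\Phi(x):=x-\chi\Big(\frac{d(x)}{\delta}\Big)\,d(x)\,n(x),$$
understood as $x$ where $d(x)\ge\delta$. The map $\Phi$ is smooth. It sends $\bar\dom$ into itself, because $\Phi(x)$ lies on the segment from $x$ to its nearest boundary point. We set
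$$\phi_t:=\adj(D\Phi)\,(\bar u_t\circ\Phi),\qquad v:=\bar u-\phi.$$
Recall that $\adj M$ is the transposed matrix of cofactors. It is a polynomial in the entries of $M$, and $M\adj M=(\det M)I$ whether or not $M$ is invertible.

\begin{lemma}\label{pullback}
We have $\phi\in C^1([0,T]\times\bar\dom;\R^N)$ and $\phi_t\in W^{1,2}_\sigma$ for every $t$. Moreover, on $[0,T]\times\dom$,
\begin{equation}\label{pointwise}
\abs{v}+\abs{\partial_tv}+\delta\abs{\nabla v}\le C\mathbf{1}_{\Gamma_\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The $C^1$ regularity is inherited from $\bar u$. The columns of $\adj(D\Phi)$ are divergence-free (Piola's identity). Indeed, for $N=2$ they are $(\partial_2\Phi^2,-\partial_1\Phi^2)$ and $(-\partial_2\Phi^1,\partial_1\Phi^1)$, and for $N=3$ they are $\nabla\Phi^2\times\nabla\Phi^3$ and its cyclic permutations. Hence
$$\dive\phi_t=\tr\big[(D\bar u_t\circ\Phi)\,D\Phi\,\adj(D\Phi)\big]=\det(D\Phi)\,(\dive\bar u_t)\circ\Phi=0.$$
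On $\partial\dom$ we have $\Phi(x)=x$ and $D\Phi=I-n\otimes n$. In an orthonormal frame ending with $n$ this matrix is $\operatorname{diag}(1,\dots,1,0)$, so its adjugate is $n\otimes n$. Thus $\phi_t=(\bar u_t\cdot n)\,n=0$ on $\partial\dom$, and $\phi_t\in W^{1,2}_\sigma$.

Finally, $\Phi(x)-x=-\delta\,h(d/\delta)\,n$ for the fixed compactly supported function $h(r)=r\chi(r)$. Therefore $\abs{D\Phi}+\delta\abs{D^2\Phi}\le C$, and the chain rule gives $\abs{\phi}+\abs{\partial_t\phi}+\delta\abs{\nabla\phi}\le C$. The same bound holds for $\bar u$, and $\phi=\bar u$ wherever $d>\delta/2$. This proves (\ref{pointwise}).
\end{proof}

Since $\Gamma_\delta$ has measure at most $C\delta$, squaring and integrating (\ref{pointwise}) gives
\begin{equation}\label{integrated}
\norm{v_t}+\norm{\partial_tv_t}\le C\delta^{\frac12},\qquad\norm{v_t}_{W^{1,2}}+\norm{\phi_t}_{W^{1,2}}\le C\delta^{-\frac12}.
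\end{equation}

\subsection{Proof of the Remaining Implications}\label{sub remaining}

Both implications follow from one estimate, valid for every width $\delta$.

\begin{proposition}\label{stability}
For $0<\delta\le\delta_0$, let $R:=\nu\E\int_0^T\abs{b(u_s,\phi_s)}\,ds$. Then
$$\E\sup_{t\in[0,T]}\norm{u_t-\bar u_t}^2\le C\Big(\varepsilon_\nu+\nu^{\frac12}+\delta^{\frac12}+\delta\,\E\int_0^T\norm{\nabla u_s}_{\Gamma_\delta}^2ds+R\Big).$$
\end{proposition}

\begin{proof}
We test the equation against $\phi$, as Lemmas \ref{pullback} and \ref{time} permit. Almost surely, for all $t$,
\begin{equation}\label{tested}
\inner{u_t}{\phi_t}=\inner{u_0}{\phi_0}+\int_0^t\inner{u_s}{\partial_s\phi_s+\mathcal{L}_{u_s}\phi_s}\,ds-\nu\int_0^tb(u_s,\phi_s)\,ds-M_t,
\end{equation}
where $M_t:=\nu^{\frac12}\sum_i\int_0^t\inner{\mathcal{G}_iu_s}{\phi_s}\,dW^i_s$. Write $w:=u-\bar u$. By (\ref{euler}) and (\ref{cancel}),
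$$\inner{u}{\partial_s\bar u+\mathcal{L}_u\bar u}=\inner{u}{\mathcal{L}_w\bar u}=\inner{w}{\mathcal{L}_w\bar u}.$$
Now $\norm{w_t}^2=\norm{u_t}^2+\norm{u_0}^2-2\inner{u_t}{v_t}-2\inner{u_t}{\phi_t}$. Substituting (\ref{tested}), with $\phi=\bar u-v$, yields
\begin{align*}
\norm{w_t}^2={}&\norm{u_t}^2-\norm{u_0}^2+2\Big(\inner{u_0}{v_0}-\inner{u_t}{v_t}+\int_0^t\inner{u_s}{\partial_sv_s}\,ds\Big)\\
&+2\int_0^t\Big(\inner{u_s}{\mathcal{L}_{u_s}v_s}-\inner{w_s}{\mathcal{L}_{w_s}\bar u_s}+\nu b(u_s,\phi_s)\Big)ds+2M_t.
\end{align*}
Put $U:=\sup_{t\le T}\norm{u_t}$, so that $U\ge\norm{u_0}$. By (\ref{integrated}) the first bracket is at most $C\delta^{\frac12}U$. By (\ref{pointwise}) and the Poincar\'e inequality in the strip (Lemma \ref{poincare}),
\begin{equation}\label{nonlinear}
\abs{\inner{u}{\mathcal{L}_uv}}\le C\delta^{-1}\norm{u}_{\Gamma_\delta}^2\le C\delta\norm{\nabla u}_{\Gamma_\delta}^2.
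\end{equation}
As $\abs{\inner{w}{\mathcal{L}_w\bar u}}\le C\norm{w}^2$, Gr\"onwall's inequality applied to each path gives
$$\sup_{t\le T}\norm{w_t}^2\le C\Big(\big(U^2-\norm{u_0}^2\big)+\delta^{\frac12}U+\int_0^T\big(\delta\norm{\nabla u_s}^2_{\Gamma_\delta}+\nu\abs{b(u_s,\phi_s)}\big)ds+\sup_{t\le T}\abs{M_t}\Big).$$
We take expectations. By (\ref{E1}) the first two terms contribute at most $\varepsilon_\nu+C\delta^{\frac12}$. For the martingale, we apply (\ref{A2}) to the part $\bar u$ of $\phi$, and (\ref{A1}) with (\ref{integrated}) to the part $v$. Doob's inequality and (\ref{E1}), (\ref{E2}) then give
\begin{equation}\label{martingale}
\E\sup_{t\le T}M_t^2\le4\nu\E\int_0^T\sum_i\inner{\mathcal{G}_iu_s}{\phi_s}^2ds\le C\nu\E\int_0^T\big(1+\norm{u_s}^2+\delta\norm{u_s}_1^2\big)ds\le C(\nu+\delta).
\end{equation}
Hence $\E\sup_{t\le T}\abs{M_t}\le C(\nu^{\frac12}+\delta^{\frac12})$, and the proposition follows.
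\end{proof}

Given $c>0$, take $\delta=c\nu$, which is at most $\delta_0$ for small $\nu$. The gradient term in Proposition \ref{stability} is then $cK_\nu(c)$. Consequently
\begin{equation}\label{reduced}
K_\nu(c)\to0\quad\Longrightarrow\quad\limsup_{\nu\to0}\E\sup_{t\le T}\norm{u_t-\bar u_t}^2\le C\limsup_{\nu\to0}R,
\end{equation}
with $C$ independent of $c$. We also note that, by (\ref{E2}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{dissipation}
\nu\E\int_0^T\big(1+\norm{u_s}_1\big)ds\le C\nu^{\frac12}.
\end{equation}

\begin{proof}[Proof of \ref{i4} $\Rightarrow$ \ref{i1}]
By (\ref{b}), (\ref{integrated}) and (\ref{dissipation}), $R\le C(\nu/\delta)^{\frac12}=Cc^{-\frac12}$. Under item \ref{i4}, (\ref{reduced}) applies for every $c>0$. Letting $c\to\infty$ gives item \ref{i1}.
\end{proof}

\begin{proof}[Proof of \ref{i5} $\Rightarrow$ \ref{i1} for local noise]
Let $c$ be as in item \ref{i5}. Almost everywhere outside $\Gamma_\delta$ we have $\nabla v=0$ and $\mathcal{Q}_i^*v=\hat{\mathcal{A}}_iv$. Hence
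$$\abs{b(u,v)}\le\norm{\nabla u}_{\Gamma_\delta}\norm{\nabla v}+\sum_i\Big(\norm{\mathcal{Q}_iu}_{\Gamma_\delta}\norm{\mathcal{Q}_i^*v}+\norm{\mathcal{Q}_iu}\norm{\hat{\mathcal{A}}_iv}\Big).$$
We estimate this by (\ref{A1}), (\ref{A3}), (\ref{local}) and (\ref{integrated}), and we estimate $b(u,\bar u)$ by (\ref{b}). Together these give
$$\abs{b(u,\phi)}\le C\big(1+\norm{u}_1\big)+C\delta^{-\frac12}\big(1+\norm{u}+\norm{\nabla u}_{\Gamma_\delta}\big).$$
By (\ref{E1}), (\ref{dissipation}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{Rlocal}
R\le C\nu^{\frac12}+Cc^{-\frac12}\big(\nu^{\frac12}+K_\nu(c)^{\frac12}\big)\longrightarrow0,
\end{equation}
and item \ref{i1} follows from (\ref{reduced}). This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Stopping at the first inequality of (\ref{nonlinear}) shows that items \ref{i1}--\ref{i4} are also equivalent to $\nu^{-1}\E\int_0^T\norm{u_s}^2_{\Gamma_{c\nu}}ds\to0$ for every $c>0$. This is a stochastic form of a condition of Kelliher \cite{Kel07}.
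\end{remark}

\subsection{Other Scalings of the Noise}

The same estimates recover \cite[Proposition 2.5]{GC}. Replace $\nu$ by a second parameter $\mu$ in the two noise terms of (\ref{sns}), and assume that the noise is local and that (\ref{E1}), (\ref{E2}) hold. With $\delta=c\nu$, the bound (\ref{martingale}) becomes $C\mu(1+c)$. The contribution of the $\mathcal{Q}_i$ to (\ref{Rlocal}) is multiplied by $\mu/\nu$, and nothing else changes. Item \ref{i1} therefore holds whenever $\mu\nu^{-\frac12}\to0$ and $(1+\mu^2/\nu^2)K_\nu(c)\to0$ for some $c>0$.

\section{Appendix}\label{sec appendix}

Both facts below are standard, and were used in Proposition \ref{stability}. We include their proofs to keep the argument self-contained.

\begin{lemma}\label{poincare}
For $f\in W^{1,2}_\sigma$ and $0<\delta\le\delta_0$, $\norm{f}_{\Gamma_\delta}\le C\delta\norm{\nabla f}_{\Gamma_\delta}$.
\end{lemma}

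\begin{proof}
By density we may take $f$ smooth and compactly supported. For $y\in\partial\dom$ and $0<r<\delta$,
$$\abs{f(y+rn(y))}^2\le\delta\int_0^\delta\abs{\nabla f(y+r'n(y))}^2dr'.$$
Integrate in $y$ and $r$, and use the two-sided bound on the Jacobian of (\ref{tube}).
\end{proof}

\begin{lemma}\label{time}
Let $u$ be a martingale weak solution satisfying (\ref{E2}). Then (\ref{tested}) holds for every deterministic $\phi\in C^1([0,T]\times\bar\dom;\R^N)$ such that $\phi_t\in W^{1,2}_\sigma$ for all $t$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}_j$ be the $L^2$ projection onto the span of $a_1,\dots,a_j$. Take $\psi=a_k$ in (\ref{weak}), apply the product rule to $\inner{u_t}{a_k}\inner{\phi_t}{a_k}$, whose second factor is deterministic and $C^1$, and sum over $k\le j$. This gives (\ref{tested}) for $\mathcal{P}_j\phi$, since $-\inner{\mathcal{L}_uu}{\psi}=\inner{u}{\mathcal{L}_u\psi}$ for $u,\psi\in W^{1,2}_\sigma$.

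On both $L^2_\sigma$ and $W^{1,2}_\sigma$ the $\mathcal{P}_j$ are contractions converging strongly to the identity, and hence uniformly on compact sets. Thus $\mathcal{P}_j\phi\to\phi$ in $C([0,T];W^{1,2}_\sigma)$ and $\mathcal{P}_j\partial_t\phi\to\partial_t\phi$ in $C([0,T];L^2_\sigma)$. By (\ref{b}) and the embedding $W^{1,2}\subset L^4$,
$$\abs{\inner{u}{\mathcal{L}_u\psi}}+\abs{b(u,\psi)}\le C\big(1+\norm{u}_1^2\big)\norm{\psi}_1,$$
so all terms other than the stochastic integral converge uniformly in $t$, almost surely. The stochastic integrals converge in $L^2(\Omega;C([0,T]))$ by Doob's inequality, (\ref{A1}) and (\ref{E2}).
\end{proof}

\end{document}
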